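\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\re{\operatorname{Re}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\CC{{\mathbb C}}
\def\PP{{\mathcal P}}

\begin{document}
\title[Pad\'e interpolation with bounded coefficients]{Pad\'e interpolation with bounded coefficients and oscillation of polynomials on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coman and Poletsky asked whether the Laplace transform of a complex measure on a compact set $K\subset\CC$ always has Pad\'e interpolants with frequencies in $K$ whose coefficients are bounded in $\ell^1$. We prove that it does when the exterior boundary of $K$ consists of finitely many disjoint quasiconformal curves and arcs, rectifiable or not. For an arbitrary continuum we get an absolute bound, with the $m$ frequencies on the level curve at height $400/m$ of the Green function. In general the answer is negative: on a Cantor Julia set, growth like a power of $m$ can be unavoidable.

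The positive results come from an exact count of the oscillations of a polynomial along a curve. This count also shows that every complex continuous function on a quasiconformal curve or arc has, in each degree, a Lagrange interpolant whose error is comparable to the best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

It has been known since Faber \cite{F} that no array of nodes on a segment makes Lagrange interpolation converge uniformly for all continuous functions. Al'per \cite{Al} proved the same for the disk algebra and nodes on the circle. Two classical results show that things improve when the nodes are adapted to the data. Gaussian quadrature converges for every positive measure on a segment, and every real continuous function on a segment has its own convergent array, as Marcinkiewicz \cite{M} observed. The first result rests on orthogonal polynomials and the second on sign changes. In this paper we prove analogs of both for complex data on curves in the plane.

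Our starting point is a question of Coman and Poletsky \cite{CP}. Fix an entire function $F$ whose derivatives $F_n=F^{(n)}(0)$ satisfy $1\le|F_n|\le\Gamma$, for instance $F(z)=e^z$. An $F$-polynomial with distinct frequencies $q_j$, and its norm, are given by
\[f(z)=\sum_{j=1}^mc_jF(q_jz),\qquad\|f\|_1=\sum_{j=1}^m|c_j|.\]
If $g$ is holomorphic near $0$ and $Q$ is a set of $m$ points, the Pad\'e interpolant $T_{F,Q}g$ is the $F$-polynomial with frequencies in $Q$ such that $g-T_{F,Q}g=O(z^m)$. These interpolants converge to $g$ whenever the frequencies stay in a compact set $K$. If their norms are bounded, then $g$ is the Laplace transform
\[L_F\mu(z)=\int F(z\zeta)\,d\mu(\zeta)\]
of a complex measure $\mu$ on $K$ (see \cite[Theorems 3.1 and 5.1]{CP}). In the other direction,
\[\|T_{F,Q}(L_F\mu)\|_1=\Lambda(Q,\mu):=\sum_{j=1}^m\left|\int l_j\,d\mu\right|,\]
where the $l_j$ are the fundamental Lagrange polynomials of $Q$. The question in \cite[Section 5]{CP} is whether, for every $\mu$ on $K$, one can choose $m$-point sets $Q_m\subset K$ which keep $\Lambda(Q_m,\mu)$ bounded. In other words, it asks whether every complex measure has stable interpolatory quadrature formulas.

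The roots of unity work for densities on the unit circle with absolutely convergent Fourier series, and they fail for a generic integrable density \cite[Proposition 5.3]{CP}. On a segment one can use the Gaussian nodes of $|\mu|$ and the Cauchy--Schwarz inequality, an argument going back to Erd\H os and Tur\'an \cite{ET} (see also \cite{SS}). On a circle the Szeg\H o nodes \cite{JNT} play the same role. In both cases the $l_j$ are orthogonal in $L^2(|\mu|)$, which cannot be arranged on a general curve. On an arbitrary set, Carath\'eodory's theorem gives formulas with bounded weights, but with $2m-1$ nodes. The difficulty is to use only $m$.

We answer the question in both directions. Suppose that the exterior boundary $\partial_eK$ is a finite union of disjoint quasiconformal curves and arcs. This covers convex sets, Lipschitz domains, smooth arcs and the von Koch snowflake. Theorem \ref{T:quad} gives, for every $\mu$ and $m$, a set $Q_m\subset\partial_eK$ with
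\[\Lambda(Q_m,\mu)\le C\,|\mu|(K),\]
where $C$ depends only on $K$. If $K$ is any continuum, the same holds with an absolute constant, provided that the nodes are taken on the level curve at height $400/m$ of the Green function. In both settings the Laplace transforms of measures on $K$ are therefore exactly the functions with bounded Pad\'e interpolants (Theorem \ref{T:Laplace}).

For general compact sets the answer is no. In Theorem \ref{T:Julia} we take for $K$ the Julia set of $z^3+\kappa$ with $|\kappa|$ large, and we construct a measure $\mu$ on $K$ such that
\[\inf\{\Lambda(Q,\mu):\,Q\subset K,\ \#Q=m\}\ge m^{1/8}\]
for infinitely many $m$. The growth is never faster than $m^{1/2}$ (Lemma \ref{L:reduce}). For small $|\kappa|$ the Julia set is a quasiconformal curve, so both answers occur in one family.

The main tool for the positive results is Theorem \ref{T:osc}. It says that along a quasiconformal arc $X$ the modulus of a polynomial $p$ of degree $n$ can fall from $\|p\|_X/2$ to $c\|p\|_X$ and rise again at most $n$ times. A bound $(1+\varepsilon)n$ would be of no use here. From the exact bound we construct in Theorem \ref{T:select} points $q_1(p),\dots,q_{n+1}(p)\in X$, depending continuously on $p$, such that
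\[\|p\|_X\le C\max_j|p(q_j(p))|.\]
Fixed norming sets of $O(n)$ points on quasiconformal curves are known (see \cite{PPV}), while Faber's theorem rules out fixed sets of $n+1$ points already on a segment. Continuity lets us apply Brouwer's theorem. The idea of obtaining a quadrature formula from nodes which depend continuously on a polynomial is taken from the work of Bondarenko, Radchenko and Viazovska \cite{BRV} on spherical designs, where the number of nodes is a large multiple of the dimension.

The same points give a complex form of the theorem of Marcinkiewicz. Let $X$ be a quasiconformal curve or arc and let $f:X\to\CC$ be continuous. We show in Theorem \ref{T:interp} that there are $n+1$ distinct nodes on $X$ for which the Lagrange interpolant $p$ of $f$ satisfies
\[\|f-p\|_X\le C\,E_n(f,X),\]
where $E_n(f,X)$ is the error of best approximation by polynomials of degree at most $n$.

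\section{Preliminaries}\label{S:prelim}

We write $\PP_n$ for the space of complex polynomials of degree at most $n$, $\|\cdot\|_K$ for the uniform norm on $K$, $\|\nu\|$ for the total variation of a measure, and $D(x,r)$ for an open disk. The exterior boundary $\partial_eK$ is the boundary of the unbounded component of $\CC\setminus K$. Continua are assumed to have more than one point.

\subsection{Interpolatory weights}
Let $K$ be an infinite compact set and let $L$ be a linear functional on $\PP_{m-1}$. We set
\[\|L\|_K=\max\{|L(p)|:\,p\in\PP_{m-1},\ \|p\|_K\le1\}.\]
A measure $\nu$ \emph{represents} $L$ if $L(p)=\int p\,d\nu$ on $\PP_{m-1}$. Each set $Q=\{q_1,\dots,q_m\}$ of $m$ points carries exactly one representing measure, namely $\sum L(l_j)\delta_{q_j}$. We denote its total variation by $\Lambda(Q,L)$.

\begin{Lemma}\label{L:reduce}
(i) If $L$ is represented by a measure $\nu$ carried by at most $m+k$ points of $K$, then $\Lambda(Q,L)\le\sqrt{k+1}\,\|\nu\|$ for some $m$-point set $Q\subset K$.

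(ii) $L$ is represented by a measure of total variation $\|L\|_K$ carried by at most $2m-1$ points of $K$. Hence $\Lambda(Q,L)\le\sqrt m\,\|L\|_K$ for some $m$-point set $Q\subset K$.
\end{Lemma}

Both parts are standard. The first is the volume sampling argument (see \cite{DW}), and the second is Carath\'eodory's theorem.

\begin{proof} $(i)$ We may assume that $\nu=\sum_{j=1}^{m+k}c_j\delta_{x_j}$, with $k\ge1$, distinct $x_j$ and $c_j\ne0$. To $u\in\CC^{m+k}$ we attach the measure $\sum|c_j|^{1/2}u_j\delta_{x_j}$, whose total variation is at most $\|\nu\|^{1/2}\|u\|_2$. The vectors whose measures represent $L$ form an affine space $a+W$, where $\dim W=k$ and $a\perp W$. The vector giving $\nu$ lies in this space, so $\|a\|_2^2\le\|\nu\|$.

Let the columns of the matrix $B$ be an orthonormal basis of $W$, and let $B_S$ be the submatrix with rows in a set $S$ of $k$ indices. If $\det B_S\ne0$, there is $u^S\in a+W$ vanishing on $S$. Column operations show that
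\[|\det B_S|\,|u^S_j|=|\det[B,a]_{S\cup\{j\}}|,\qquad j\notin S.\]
By the Cauchy--Binet formula,
\[\sum_S|\det B_S|^2=1,\qquad\sum_S|\det B_S|^2\|u^S\|_2^2\le(k+1)\|a\|_2^2.\]
So $\|u^S\|_2^2\le(k+1)\|\nu\|$ for some $S$, and we take $Q=\{x_j:\,j\notin S\}$.

$(ii)$ Let $\|L\|_K=1$ and choose $p_0\in\PP_{m-1}$ with $L(p_0)=\|p_0\|_K=1$. By the separation theorem, $L$ is a convex combination of functionals $\theta\delta_z$ with $|\theta|=1$ and $z\in K$. Those which occur take the value $1$ at $p_0$, so they lie in a real affine space of dimension $2m-2$. Hence $2m-1$ of them suffice.
\end{proof}

Let $\ell_n(p)$ be the coefficient of $z^n$ in $p\in\PP_n$. If $\tau_n^n$ is the least norm on $K$ of a monic polynomial of degree $n$, and $\#Q=n+1$, then
\begin{equation}\label{e:lead}
\|\ell_n\|_K=\tau_n^{-n},\qquad\Lambda(Q,\ell_n)=\sum_{q\in Q}\frac1{\gamma(q,Q)},\qquad\gamma(q,Q):=\prod_{q'\in Q\setminus\{q\}}|q-q'|.
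\end{equation}

\subsection{Green functions and quasiconformal curves}
Let $X$ be a finite union of continua. We denote by $G_X$ the Green function of the unbounded component of $\CC\setminus X$ with pole at infinity, extended by zero. It is continuous and subharmonic on $\CC$, and the Bernstein--Walsh inequality states that $|p|\le\|p\|_Xe^{nG_X}$ for $p\in\PP_n$. The Riesz measure of a subharmonic function $v$ is $\frac1{2\pi}\Delta v$.

We will use the following consequence of the Beurling--Nevanlinna theorem \cite[Section 4.5]{R}. If $\phi\le M$ is a nonnegative subharmonic function in $D(0,R)$ with a zero on every circle $|z|=r<R$, then
\begin{equation}\label{e:Beurling}
\phi(z)\le\frac{4M}\pi\sqrt{|z|/R}.
\end{equation}

A quasiconformal curve (arc) is the image of a circle (segment) under a quasiconformal homeomorphism of $\CC$. We call $X=X_1\cup\dots\cup X_s$ a \emph{quasiconformal system} if each $X_i$ is such a curve or arc and lies in the unbounded component of $\CC\setminus X_j$ for all $j\ne i$.

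Two facts on quasiconformal maps are needed. First, a quasiconformal homeomorphism $\Phi$ of $\CC$ is quasisymmetric \cite[Chapter 3]{AIM}. In particular, $|z'-x|\le2|z-x|$ implies $|\Phi(z')-\Phi(x)|\le C|\Phi(z)-\Phi(x)|$. Second, the exterior conformal map of a quasiconformal curve extends to a quasiconformal homeomorphism of $\CC$ \cite[Chapter IV]{Ah}. In both statements the constants depend only on the dilatation. They have the following familiar consequences.

\begin{Lemma}\label{L:qc}
Let $X$ be a quasiconformal system, and let $M(x,r)$ be the maximum of $G_X$ on $\overline D(x,r)$. There is $H\ge1$ with the following properties.

(i) Any two points $x,x'\in X_i$ are joined in $X_i$ by an arc of diameter at most $H|x-x'|$. If $x,x'$ lie on different components, then $\diam X\le H|x-x'|$.

(ii) $M(x,2r)\le H\,M(x,r)$ for $x\in X$ and $0<r\le\diam X$.

If $s=1$, then $H$ depends only on the dilatation.
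\end{Lemma}

\begin{proof} Part $(i)$ follows from quasisymmetry and the disjointness of the components. We prove $(ii)$ in three steps.

If $X$ is a curve, then $G_X=\log^+|\Phi|$, where $\Phi$ is the extended exterior map. Let $t$ be the minimum of $|\Phi(z)-\Phi(x)|$ on $|z-x|=r$. For every $r>0$,
\[M(x,2r)\le\log(1+Ct)\le C\log(1+t)\le C\,M(x,r).\]

If $X$ is an arc, we may assume that $X=\Theta([-2,2])$, where $\Theta$ is quasiconformal and fixes $\pm2$. The map $J(w)=w+1/w$ is a double cover of the sphere branched over $\pm2$. So $\Theta$ lifts to a homeomorphism with the same dilatation fixing $0$ and $\infty$, and $Y=J^{-1}(X)$ is a quasiconformal curve. Each side of $Y$ is mapped conformally by $J$ onto the complement of $X$. Hence
\[M(x,r)=\max\{G_Y(w):\,|J(w)-x|\le r\}.\]
Write $x=J(w_0)$ and $a=|w_0-w_0^{-1}|$, and let $\rho(w)=\dist(w,\{w_0,w_0^{-1}\})$. Since $w(J(w)-x)=(w-w_0)(w-w_0^{-1})$, we have
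\[\tfrac13\rho(\rho+a)\le|w|\,|J(w)-x|\le\rho(\rho+a).\]
The numbers $\diam X$ and $|w_0|^{\pm1}$ are bounded in terms of the dilatation, and so is $|w|$ when $|J(w)-x|\le2\diam X$. Defining $t>0$ by $t(t+a)=r$, we obtain
\[\{\rho\le t/C\}\subset\{|J-x|\le r\},\qquad\{|J-x|\le2r\}\subset\{\rho\le Ct\}.\]
Now apply the first step a bounded number of times to $Y$ at the points $w_0^{\pm1}$.

For a system, the maximum principle gives $cG_{X_i}\le G_X\le G_{X_i}$ near $X_i$, with $c>0$. This proves $(ii)$ for $r$ below some $r_0>0$. For larger $r$ it holds because $M(x,r_0)$ is positive and continuous on $X$.
\end{proof}

\section{Oscillation of polynomials}\label{S:osc}

Let $X=X_1\cup\dots\cup X_s$ be a union of disjoint Jordan curves and arcs. Put $I_i=[3i,3i+1]$ and $I=I_1\cup\dots\cup I_s$. We fix a continuous map $\xi:I\to X$ which takes $I_i$ onto $X_i$ and is injective, except that it identifies the endpoints of $I_i$ when $X_i$ is a closed curve.

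Given $0<c<1/2$ and a polynomial $p\ne0$, a \emph{$c$-crest} of $p$ is a component of the set
\[\{t\in I:\,|p(\xi(t))|\ge c\|p\|_X\}\]
which contains a point where $|p(\xi(t))|>\|p\|_X/2$.

On a segment or a circle, $p\in\PP_n$ has at most $n+1$ crests, because $|p|^2$ is a real algebraic or trigonometric polynomial. On other curves we cannot simply count zeros, since there may be no zero near the gap between two crests. We count instead the Riesz mass of $\max\{\log|p|+\tau,\,nG_X\}$. The next lemma will provide one unit of this mass for each gap.

\begin{Lemma}\label{L:mass}
Let $f$ be holomorphic, and let $\phi\ge0$ be continuous and subharmonic, in a domain $U$. Suppose that $x\in U$ and $|f(x)|\le e^{-\tau}$. Let $\nu$ be the Riesz measure of $v=\max\{\log|f|+\tau,\phi\}$.

(i) Assume that $\overline D(x,R)\subset U$, that $\phi$ has a zero on every circle $|z-x|=r\le R$, and that $\max_{\overline D(x,R/2)}\phi\ge50$. Then $\nu(D(x,R))\ge1$.

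(ii) Assume that $D(x,2d)\subset U$, that $\log|f|\le\phi\le B$ in this disk, and that $\max_{\overline D(x,d)}|f|\ge1/2$. If $0<\delta\le1$ and $\tau\ge\tau_0(B,\delta)$, then $\nu(D(x,\delta d))\ge1$. Here $\tau_0(B,\delta)\ge1$ depends only on $B$ and $\delta$.
\end{Lemma}

\begin{proof} Let $x=0$. Call $r>0$ \emph{good} if $\overline D(0,r)\subset U$ and $\log|f|+\tau>\phi$ on $|z|=r$. On such a circle $|f|>e^{-\tau}\ge|f(0)|$, so $f$ has a zero inside. Since $v=\log|f|+\tau$ near the circle, $\nu(D(0,r))$ equals the number of zeros inside. Thus $\nu(D(0,r))\ge1$ when $r$ is good.

$(i)$ Suppose that $\nu(D(0,R))<1$. In $D(0,R)$ write $v=h-u$, where $h$ is the Poisson integral of $v$ and $u\ge0$ is the Green potential of $\nu$. Let $M\ge50$ be the maximum of $\phi$ on $\overline D(0,R/2)$. As $h\ge\phi\ge0$, Harnack's inequality gives $h(0)\ge M/3$. Using it once more, and applying (\ref{e:Beurling}) in $D(0,R/2)$, we get for $|z|\le R/100$
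\[h(z)\ge\frac{99}{101}\cdot\frac M3>0.326\,M,\qquad\phi(z)\le\frac{4M}{\pi\sqrt{50}}<0.181\,M.\]
So $h-\phi>7$ there. On the other hand,
\[\max_{|z|=r}u(z)\le\int_{D(0,R)}\log\frac{2R}{|r-|\zeta||}\,d\nu(\zeta).\]
For every $\zeta$, the mean of the integrand over $0<r<R/100$ is at most $\log(400e)<7$. Hence $u<7$ on some circle $|z|=r<R/100$. Then $v>\phi$ on this circle, so $r$ is good, a contradiction.

$(ii)$ We may take $d=1$. The holomorphic functions in $D(0,2)$ with $|f|\le e^B$ and $\max_{\overline D(0,1)}|f|\ge1/2$ form a compact family. Each of them has no zeros on some circle $|z|=r$ with $0<r<\delta$. By compactness there is $\eta=\eta(B,\delta)\in(0,1/e)$ such that each of them satisfies $|f|>\eta$ on some such circle. Its radius is good if $\tau\ge B+\log(1/\eta)$.
\end{proof}

\begin{Theorem}\label{T:osc}
(i) For every quasiconformal system $X$ with $s$ components there is $c\in(0,1/2)$ such that, for all $n$, every nonzero $p\in\PP_n$ has at most $n+s$ $c$-crests. If $s=1$, then $c$ depends only on the dilatation.

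(ii) There is an absolute constant $c\in(0,1/2)$ with the following property. If $K$ is a continuum, $X=\{G_K=a\}$ and $na\ge200$, then every nonzero $p\in\PP_n$ has at most $n+1$ $c$-crests.
\end{Theorem}

\begin{proof} We put $s=1$ in case $(ii)$, and we may assume that $n\ge1$ and $\|p\|_X=1$. Let $c=e^{-\tau}$, with $\tau\ge1$ to be chosen. The function
\[v=\max\{\log|p|+\tau,\,nG_X\}\]
satisfies $nG_X\le v\le nG_X+\tau$. Hence its Riesz measure $\nu$ has total mass $n$.

Suppose that $p$ has $k+s$ crests, where $k\ge1$. Between consecutive crests in the same $I_i$ there is a point where $|p\circ\xi|<c$. This gives distinct points $x_1,\dots,x_k\in X$ with $|p(x_j)|<c$ and with two further properties. The component of $X$ containing $x_j$ meets the set $\{|p|>1/2\}$, and so does every subarc of $X$ joining two of the $x_j$. (On a closed curve, the subarc through $\xi(3i)$ contains the image of the first crest in $I_i$.) We will find $k$ disjoint sets, each of $\nu$-mass at least $1$. This will prove that $k\le n$.

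\medskip

$(i)$ Let $d_j$ be the distance from $x_j$ to $\{z\in\CC:\,|p(z)|\ge1/2\}$, so that $0<d_j\le\diam X$. By Lemma \ref{L:qc}$(i)$, $d_j\le H|x_j-x_l|$ for $l\ne j$. Thus the disks $D(x_j,R_j)$, where $R_j=d_j/(2H)$, are disjoint. By connectedness, every circle centered at $x_j$ of radius at most $R_j$ meets $X$, where $G_X$ vanishes.

We apply Lemma \ref{L:mass} to $f=p$ and $\phi=nG_X$. If $nM(x_j,R_j/2)\ge50$, its first part gives $\nu(D(x_j,R_j))\ge1$. Otherwise Lemma \ref{L:qc}$(ii)$ yields
\[nM(x_j,2d_j)\le B:=50\,H^{\lceil\log_2(8H)\rceil}.\]
Then the second part gives the same conclusion, if we take $\tau=\tau_0(B,1/(2H))$.

\medskip

$(ii)$ Let $\Psi$ map $\{|w|>1\}$ conformally onto the unbounded component of $\CC\setminus K$, with $\Psi(\infty)=\infty$. For $\re\zeta>-200$ put
\[Z(\zeta)=\Psi(e^{a+\zeta/n}),\qquad f=p\circ Z,\qquad\phi(\zeta)=nG_X(Z(\zeta))=\max\{\re\zeta,0\}.\]
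Write $x_j=Z(\zeta_j)$ with $\zeta_j\in i\mathbb R$, and let $d_j$ be the distance from $\zeta_j$ to the set $\{\zeta\in i\mathbb R:\,|f(\zeta)|\ge1/2\}$. This set has a point between any two of the numbers $\zeta_j+2\pi inl$, where $1\le j\le k$ and $l\in\mathbb Z$. So the disks $D(\zeta_j+2\pi inl,d_j)$ are disjoint. Therefore $Z$ maps the disks $U_j=D(\zeta_j,\min\{d_j,100\})$ conformally onto disjoint sets.

Take $\tau=\tau_0(200,1)$. If $d_j\ge100$ we use Lemma \ref{L:mass}$(i)$ with $R=100$. Otherwise we use Lemma \ref{L:mass}$(ii)$ with $d=d_j$. The Riesz measure is conformally invariant, so $\nu(Z(U_j))\ge1$ in both cases.
\end{proof}

\section{Interpolation with moving nodes}\label{S:moving}

We now choose nodes which follow the crests of $p$. Crests may appear, split or merge as $p$ varies. Zeros of orthogonal polynomials move continuously through these changes.

\begin{Theorem}\label{T:select}
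Let $X$, $n$, $s$ and $c$ be as in either part of Theorem \ref{T:osc}, and let $N=n+s$. There are continuous functions $t_1<\dots<t_N$ on $\PP_n\setminus\{0\}$, with values in the interior of the convex hull of $I$, such that for each $p$ at least one of the points $t_j(p)$ lies in a $c$-crest of $p$.

In particular, if $s=1$ then $q_j(p)=\xi(t_j(p))$ are $n+1$ distinct points of $X$ which depend continuously on $p$, and
\begin{equation}\label{e:norming}
\max_{1\le j\le n+1}|p(q_j(p))|\ge c\,\|p\|_X.
\end{equation}
\end{Theorem}

\begin{proof} Consider on $I$ the measure
\[d\sigma_p(t)=\big(|p(\xi(t))|-\|p\|_X/2\big)^+dt.\]
It has infinite support, and its moments are continuous in $p$. So its monic orthogonal polynomial $\pi_p$ of degree $N$ is continuous in $p$. The zeros of $\pi_p$ are real and simple, and they lie in the interior of the convex hull of the support \cite[Section 3.3]{Sz}. We denote them by $t_1(p)<\dots<t_N(p)$.

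The crests are at most $N$ closed intervals, and they carry $\sigma_p$. Each gap between consecutive crests contains at most one zero. Indeed, if it contained two zeros $\alpha$ and $\beta$, the polynomial $\pi_p(t)^2/((t-\alpha)(t-\beta))$ would be nonnegative on the support, and its integral would vanish by orthogonality. There are at most $N-1$ gaps, so some zero lies in a crest.
\end{proof}

Our first application is to Lagrange interpolation. Recall that $E_n(f,X)=\min_{p\in\PP_n}\|f-p\|_X$.

\begin{Theorem}\label{T:interp}
Let $X$ be a quasiconformal curve or arc. For every continuous $f:X\to\CC$ and every $n$ there is $p\in\PP_n$ which agrees with $f$ at $n+1$ distinct points of $X$ and satisfies
\[\|f-p\|_X\le C\,E_n(f,X).\]
The constant $C$ depends only on the dilatation.
\end{Theorem}

\begin{proof} There is nothing to prove if $E_n(f,X)=0$. Otherwise we subtract a best approximation and rescale, so that $\|f\|_X=E_n(f,X)=1$.

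For $\|p\|_X<1$ we replace $t_j(p)$ by $\|p\|_Xt_j(p)+(1-\|p\|_X)t_j(1)$, where $1$ is the constant polynomial. The nodes $q_j(p)$ are then distinct and continuous on all of $\PP_n$, and (\ref{e:norming}) holds when $\|p\|_X\ge1$. Let $S(p)\in\PP_n$ be the Lagrange interpolant of $f$ at these nodes. The map $S$ is continuous.

Compose $S$ with the radial retraction onto the ball $\|p\|_X\le2/c$. By Brouwer's theorem there is $p$ in this ball such that $p=\theta S(p)$, where $0<\theta\le1$, and $\theta=1$ unless $\|p\|_X=2/c$. We have $|p(q_j(p))|=\theta|f(q_j(p))|\le1$ for all $j$, so $\|p\|_X\le1/c$ by (\ref{e:norming}). Hence $\theta=1$. Thus $p$ interpolates $f$ at the points $q_j(p)$, and $\|f-p\|_X\le1+1/c$.
\end{proof}

By Mergelyan's theorem, every continuous function on a quasiconformal arc is therefore a uniform limit of its Lagrange interpolants at a suitable array. The same holds, with nodes on the boundary, for functions which are holomorphic inside a quasiconformal curve and continuous up to it.

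\section{Pad\'e interpolants of Laplace transforms}\label{S:Laplace}

We turn to the dual problem, which is the one posed in \cite{CP}.

\begin{Theorem}\label{T:quad}
(i) Let $K$ be a compact set such that $\partial_eK$ is a quasiconformal system. There is a constant $C$ such that, for every $m\ge1$ and every linear functional $L$ on $\PP_{m-1}$, some $m$-point set $Q\subset\partial_eK$ satisfies
\begin{equation}\label{e:quad}
\Lambda(Q,L)\le C\,\|L\|_K.
\end{equation}
If $\partial_eK$ is connected, then $C$ depends only on the dilatation.

(ii) If $K$ is any continuum, then (\ref{e:quad}) holds with an absolute constant $C$ for some $m$-point set $Q\subset\{G_K=400/m\}$.

In both cases, if $L$ is integration against a complex measure $\mu$ on $K$, then $\Lambda(Q,\mu)\le C\|\mu\|$.
\end{Theorem}

\begin{proof} We may assume that $L\ne0$ and $n=m-1\ge1$. Let $X=\partial_eK$ in case $(i)$ and $X=\{G_K=400/m\}$ in case $(ii)$. Since $400n/m\ge200$, Theorem \ref{T:select} applies in both cases. By the maximum principle, $\|L\|_X\le\|L\|_K$.

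When $s>1$ some of the $t_j(p)$ may lie outside $I$. We therefore extend $\xi$ continuously to the intervals $[3i-\frac12,3i+\frac32]$, making it constant on each added piece, and we put $\chi(t)=(1-2\dist(t,I))^+$. For $p\in\PP_n\setminus\{0\}$ define
\[\nu_p=\sum_{j=1}^{n+s}\chi(t_j(p))\,\Big(|p(q_j)|-\frac c2\,\|p\|_X\Big)^+\,\overline{p(q_j)}\;\delta_{q_j},\qquad q_j=\xi(t_j(p)),\]
omitting the terms in which $\chi$ vanishes. Let $\nu_0=0$. Each $\nu_p$ is carried by at most $m+s-1$ points of $X$. The functional $L_p$ on $\PP_n$ which it represents depends continuously on $p\in\PP_n$.

At every atom of $\nu_p$ we have $|p|\ge\frac c2\|p\|_X$, and one of the $t_j(p)$ lies in a crest. These two facts give
\begin{equation}\label{e:coercive}
L_p(p)=\int|p|\,d|\nu_p|\ge\frac c2\,\|p\|_X\,\|\nu_p\|,\qquad L_p(p)\ge\frac{c^3}2\,\|p\|_X^3.
\end{equation}

Fix a real inner product on $\PP_n$. Define a continuous vector field $V$ on $\PP_n$ by
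\[\langle V(p),u\rangle=\re\big(L_p(u)-L(u)\big),\qquad u\in\PP_n.\]
By the second inequality in (\ref{e:coercive}), $\langle V(p),p\rangle>0$ on a large sphere. By Brouwer's theorem $V(p)=0$ for some $p$. A complex linear functional is determined by its real part, so $L_p=L$. In particular $p\ne0$. The first inequality in (\ref{e:coercive}) now gives
\[\frac c2\,\|p\|_X\,\|\nu_p\|\le L(p)\le\|L\|_K\,\|p\|_X.\]
Hence $\|\nu_p\|\le2\|L\|_K/c$. Lemma \ref{L:reduce}$(i)$, applied on $X$ with $k=s-1$, proves (\ref{e:quad}) with $C=2\sqrt s/c$.
\end{proof}

In case $(i)$, the quadrature formula for $\mu$ with these nodes has error at most $(1+C)\|\mu\|E_{m-1}(f,K)$ for $f\in C(K)$. So every complex measure on a finite union of disjoint quasiconformal arcs has interpolatory quadrature formulas which converge for all continuous functions.

Next we describe the range of the Laplace transform. For $g$ holomorphic near $0$, let $N_K(g)$ be the infimum of $\|\mu\|$ over the complex measures $\mu$ on $K$ with $L_F\mu=g$ near $0$. We put $N_K(g)=+\infty$ if there are none.

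\begin{Theorem}\label{T:Laplace}
Let $K$ and $C$ be as in Theorem \ref{T:quad}. Let $\beta_m(g)$ be the infimum of $\|T_{F,Q}g\|_1$ over the $m$-point subsets $Q$ of $K$ in case (i), and of $\{G_K=400/m\}$ in case (ii). Then
\[N_K(g)\le\liminf_{m\to\infty}\beta_m(g)\le\sup_{m\ge1}\beta_m(g)\le C\,N_K(g).\]
In particular, $g$ is the Laplace transform of a measure on $K$ if and only if the sequence $\beta_m(g)$ is bounded.
\end{Theorem}

\begin{proof} Define a functional $L$ on all polynomials by $L(\zeta^k)=g^{(k)}(0)/F_k$. Comparing Taylor coefficients, we see that $T_{F,Q}g$ has coefficients $L(l_j)$, and that $g=L_F\mu$ exactly when $\mu$ represents $L$ in all degrees. The last inequality thus follows from Theorem \ref{T:quad}.

Suppose that $\beta=\liminf\beta_m(g)$ is finite. If $m>\deg p$, then $|L(p)|$ is at most $\beta_m(g)$ times the maximum of $|p|$ on the set of allowed frequencies. This maximum tends to $\|p\|_K$, so $|L(p)|\le\beta\|p\|_K$. The theorems of Hahn--Banach and Riesz give a measure on $K$ which represents $L$ and has total variation at most $\beta$.
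\end{proof}

Coman and Poletsky found the $m$-th root asymptotics of the least norm of the operator $T_{F,Q}$ \cite[Theorem 4.1]{CP}. For the norm $\|\cdot\|_1$ we can now give its exact order. Let $t_m^{(1)}$ be the infimum, over $m$-point sets $Q\subset K$, of the norm of $T_{F,Q}$ from the disk algebra to the $F$-polynomials with the norm $\|\cdot\|_1$.

\begin{Corollary}\label{C:norm}
If $\partial_eK$ is a quasiconformal system and $d(K)$ is the transfinite diameter of $K$, then $t^{(1)}_m\,d(K)^m/(m-1)!$ stays between two positive constants.
\end{Corollary}

\begin{proof} Let $K\subset\overline D(0,R)$. The proof of \cite[Theorem 3.2]{CP} shows that, for $g$ in the unit ball of the disk algebra, the coefficient of $T_{F,Q}g$ at $q\in Q$ has modulus at most $e^R(m-1)!/\gamma(q,Q)$. For $g=z^{m-1}$ it has modulus at least $(m-1)!/(\Gamma\gamma(q,Q))$. We have $\Lambda(Q,\ell_{m-1})\ge\|\ell_{m-1}\|_K$ for all $Q\subset K$. So (\ref{e:lead}) and Theorem \ref{T:quad} give
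\[\Gamma^{-1}\le\frac{t_m^{(1)}\tau_{m-1}^{m-1}}{(m-1)!}\le Ce^R.\]
Finally, $\tau_n^n\ge d(K)^n$ for every compact set, and $\tau_n^n=O(d(K)^n)$ for quasiconformal systems by a theorem of Andrievskii \cite{An}.
\end{proof}

\section{Cantor Julia sets}\label{S:Julia}

The preceding proofs need nodes which can slide along $K$. We now show that the conclusion itself can fail when $K$ is totally disconnected.

\begin{Theorem}\label{T:Julia}
Let $K$ be the Julia set of $z^3+\kappa$, where $|\kappa|$ is sufficiently large. There is a complex measure $\mu$ on $K$ such that, for infinitely many $m$, every $m$-point set $Q\subset K$ satisfies
\[\|T_{F,Q}(L_F\mu)\|_1=\Lambda(Q,\mu)\ge m^{1/8}.\]
\end{Theorem}

The source of the growth is elementary. On the three cube roots of unity the functional $\ell_1$ has norm $1$, while any two of them give $\Lambda(Q,\ell_1)=2/\sqrt3$. The set $K$ repeats this triangle at every scale, and we will show that the losses multiply.

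By the change of variable $z\mapsto\sqrt a\,z$, where $\kappa=-a^{-3/2}$, we may assume that $K$ is the Julia set of $(z^3-1)/a$. Here $\varepsilon=|a|$ is small. Let $\zeta$ be a primitive cube root of unity. On $\overline D(0,2)$ the inverse branches
\[\psi_i(w)=\zeta^i(1+aw)^{1/3},\qquad i=0,1,2,\]
satisfy $|\psi_i'|\le\varepsilon/2$ and $|\psi_i-\zeta^i|\le\varepsilon$. The set $K$ is the disjoint union of the $\psi_i(K)$, and it carries a probability measure $\omega$ with $\omega=\frac13\sum_i(\psi_i)_*\omega$. We use the degrees $n_t=(3^t-1)/2$, so that $n_0=0$ and $n_t=3n_{t-1}+1$.

\begin{Proposition}\label{P:gap}
If $\varepsilon$ is small enough, then for all $t\ge0$ and all $Q\subset K$ with $\#Q=n_t+1$,
\[\Lambda(Q,\ell_{n_t})\ge(1.15)^t\,\|\ell_{n_t}\|_K.\]
\end{Proposition}

\begin{proof} We first estimate $\|\ell_{n_t}\|_K$. If $p=\sum p_kz^k\in\PP_{n_t}$ and $t\ge1$, then
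\[\widetilde p(w)=\frac13\sum_{i=0}^2\frac{p(\psi_i(w))}{\psi_i(w)}=\sum_kp_{3k+1}(1+aw)^k\]
belongs to $\PP_{n_{t-1}}$. Moreover, $\|\widetilde p\|_K\le\|p\|_K/(1-\varepsilon)$ and $\ell_{n_{t-1}}(\widetilde p)=a^{n_{t-1}}\ell_{n_t}(p)$. By induction,
\begin{equation}\label{e:upper}
\varepsilon^{n_t/2}\|\ell_{n_t}\|_K\le\left(\frac{\sqrt\varepsilon}{1-\varepsilon}\right)^t.
\end{equation}

The lower bound is proved by an induction over sets of all sizes. For a set $Q\subset K$ of $N$ points, with counting measure $\nu_Q$, put
\[\sigma(Q)=\sum_{q\in Q}\frac{\varepsilon^{(N-1)/2}}{\gamma(q,Q)},\quad y_t(Q)=N-n_t-1,\quad D_t(Q)=\sup_\varphi\left|\int\varphi\,d\Big(\nu_Q-\frac{3^t}2\,\omega\Big)\right|.\]
The supremum is taken over the real $1$-Lipschitz functions on $K$ with $|\varphi|\le1$. Taking $\varphi=1$ shows that $D_t(Q)\ge1/2$. Let
\[b=\sqrt{3/\varepsilon},\qquad\lambda=1.999,\qquad h(D)=e^{(D-5)^+/2}.\]
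We claim that for all $t\ge0$ and all nonempty finite $Q\subset K$,
\begin{equation}\label{e:claim}
\sigma(Q)\ge(\lambda/b)^t\,b^{-|y_t(Q)|}\,h(D_t(Q)).
\end{equation}
The case $y_t(Q)=0$, together with (\ref{e:lead}) and (\ref{e:upper}), proves the proposition, because $\lambda(1-\varepsilon)/\sqrt3\ge1.15$ for small $\varepsilon$.

\medskip

Let $t=0$ and $y=N-1$. Applying the quadrature formula for $\ell_y$ to $z^y$, we get $\sum_q1/\gamma(q,Q)\ge(1+\varepsilon)^{-y}$. Hence
\[\sigma(Q)\ge b^{-y}\left(\frac{\sqrt3}{1+\varepsilon}\right)^y\ge b^{-y}e^{y/2}.\]
Since $D_0(Q)\le y+3/2$, this gives (\ref{e:claim}).

\medskip

Now let $t\ge1$, and write $Q=\bigcup_i\psi_i(Q_i)$ with $Q_i\subset K$. We abbreviate
\[N_i=\#Q_i,\quad y=y_t(Q),\quad y_i=y_{t-1}(Q_i),\quad Y=\max_i|y_i|,\quad D^*=\max_iD_{t-1}(Q_i).\]
Note that $y=y_0+y_1+y_2+1$. If $\varphi$ is as above, then $\varphi\circ\psi_i$ is the sum of a constant of modulus at most $1$ and a function whose modulus and Lipschitz constant are at most $2\varepsilon$. The measure $\nu_{Q_i}-3^{t-1}\omega/2$ has total mass $y_i+1/2$. Therefore
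\begin{equation}\label{e:D}
D_t(Q)\le3Y+\tfrac32+6\varepsilon D^*.
\end{equation}

Next we relate $\sigma(Q)$ to the $\sigma(Q_i)$. Define
\[k_{ij}(w,w')=\log\frac{|\psi_i(w)-\psi_j(w')|}{\sqrt3}\quad(i\ne j),\qquad k_{ii}(w,w')=\log\frac{3|\psi_i(w)-\psi_i(w')|}{\varepsilon|w-w'|}.\]
Each $k_{ij}$ is the real part of a fixed holomorphic function of $(aw,aw')$ which vanishes at the origin. So its modulus and its Lipschitz constant on $K\times K$ are $O(\varepsilon)$. Also $\sum_jk_{ij}=0$, because $\prod_j(\psi_i(w)-\psi_j(w'))=a(w-w')$. For $w\in Q_i$ we have
\[\gamma(\psi_i(w),Q)=3^{(N-N_i)/2}(\varepsilon/3)^{N_i-1}\gamma(w,Q_i)\,e^U,\]
where
\[U=\sum_j\int k_{ij}(w,\cdot)\,d\Big(\nu_{Q_j}-\frac{3^{t-1}}2\,\omega\Big)-k_{ii}(w,w).\]
The terms with $\omega$ could be inserted because $\sum_jk_{ij}=0$. Since $D^*\ge1/2$, we get $|U|\le A\varepsilon D^*$ with an absolute constant $A\ge6$. As $3N_i-N-2=3y_i-y-1$, it follows that
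\[\sigma(Q)\ge e^{-A\varepsilon D^*}\sum_{Q_i\ne\emptyset}b^{3y_i-y-1}\sigma(Q_i).\]
Put $e_i=3y_i-|y_i|+|y|-y$. By the induction hypothesis, (\ref{e:claim}) will follow from
\begin{equation}\label{e:goal}
\Sigma:=\sum_{Q_i\ne\emptyset}b^{e_i}h(D_{t-1}(Q_i))\ge\lambda\,e^{A\varepsilon D^*}h(D_t(Q)).
\end{equation}

Relabel the indices so that $y_0\ge y_1\ge y_2$. Then $Q_0\ne\emptyset$. The integer $E=e_0$ satisfies
\begin{equation}\label{e:E}
E\ge0,\qquad Y\le E+1,\qquad y_1=y_0\ \text{ if }E=0.
\end{equation}
Indeed, if $y_0\ge0$ then $E=2y_0+|y|-y\ge y_0$ and $-y_2=y_0+y_1+1-y\le E+1$. In this case $E=0$ means that $y_0=0$ and $y_1+y_2\ge-1$, which forces $y_1=0$. If $y_0<0$ then $y<0$ and $E=2(y_0-y_1)+2(|y_2|-1)$, and (\ref{e:E}) is clear.

We deduce two lower bounds:
\begin{equation}\label{e:two}
\Sigma\ge2e^{2E},\qquad\Sigma\ge b^{-4(E+1)}e^{(D^*-5)/2}.
\end{equation}
For the first, if $E=0$ then $\Sigma$ has two terms which are at least $1$, and if $E\ge1$ then $\Sigma\ge b^E$ with $b\ge2e^2$. For the second, let $D^*=D_{t-1}(Q_j)$. If $Q_j\ne\emptyset$, we use the $j$-th term and $e_j\ge-4Y$. If $Q_j=\emptyset$, then $D^*=|y_j|-1/2\le E+1$, so the right side is at most $1$.

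Let $\theta=4A\varepsilon$. The geometric mean of the bounds (\ref{e:two}), with weights $1-\theta$ and $\theta$, gives
\[\Sigma\ge\Big[2^{1-\theta}b^{-4\theta}e^{-5\theta/2}\Big]\,\Big[e^{2-2\theta}b^{-4\theta}\Big]^E\,e^{2A\varepsilon D^*}.\]
The two brackets depend only on $\varepsilon$, and they tend to $2$ and $e^2$ as $\varepsilon\to0$. So for small $\varepsilon$ we have $\Sigma\ge\lambda\,e^{3E/2+2A\varepsilon D^*}$. By (\ref{e:D}) and (\ref{e:E}), $h(D_t(Q))\le e^{3E/2+A\varepsilon D^*}$. This proves (\ref{e:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Julia}]
By Lemma \ref{L:reduce}$(ii)$, the functional $\ell_{n_t}/\|\ell_{n_t}\|_K$ on $\PP_{n_t}$ is represented by a finitely supported measure $\mu_t$ on $K$ with $\|\mu_t\|=1$. We choose $t_1<t_2<\cdots$ inductively. Let $k_i$ be the total number of atoms of $\mu_{t_1},\dots,\mu_{t_{i-1}}$. Since $1.15>3^{1/8}$, we can take $t_i$ so large that
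\[2^{-i}(1.15)^{t_i}\ge\sqrt{k_i+1}\,\big(3^{t_i/8}+1\big).\]
Let $\mu=\sum_{i\ge1}2^{-i}\mu_{t_i}$.

Fix $i$, and let $Q\subset K$ have $m=n_{t_i}+1\le3^{t_i}$ points. Let $\nu$ be the measure on $Q$ which agrees with $\mu$ on $\PP_{m-1}$. The measures $\mu_{t_j}$ with $j>i$ annihilate $\PP_{m-1}$. Hence $\nu-\sum_{j<i}2^{-j}\mu_{t_j}$ agrees with $2^{-i}\mu_{t_i}$ on $\PP_{m-1}$. This measure has at most $m+k_i$ atoms, and its total variation is at most $\Lambda(Q,\mu)+1$. Lemma \ref{L:reduce}$(i)$ and Proposition \ref{P:gap} give
\[2^{-i}(1.15)^{t_i}\le\sqrt{k_i+1}\,\big(\Lambda(Q,\mu)+1\big).\]
Thus $\Lambda(Q,\mu)\ge3^{t_i/8}\ge m^{1/8}$.
\end{proof}

Two questions are left open. We do not know whether the nodes in Theorem \ref{T:quad}$(ii)$ can be taken on the continuum $K$ itself. The count of crests breaks down at branch points, where a single zero separates three or more of them. Also, the large norms in Theorem \ref{T:Julia} are obtained along a sparse sequence of degrees. We do not know whether every measure on every compact set has bounded interpolants along some subsequence.

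\end{document}
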